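\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{tma}{Theorem}[section]
\newtheorem{defn}{Definition}
\newtheorem{lema}{Lemma}
\newtheorem{step}{Step}

\newcommand{\A}{\mathcal A}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Smoothening Reshetnyak surfaces and their cusps with Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Ricci flows that come out of a closed surface $X$ of bounded integral curvature. Cone points of any angle are allowed, and so are cusps, the points of angle zero. We show that the distance of $X$ is always the uniform limit, as $t\to0$, of the distances of a smooth Ricci flow, whose initial area can be any number larger than the area of $X$. No flow has initial area smaller than that of $X$, and at most one has the same area; no curvature assumption is needed. That flow exists if and only if each cusp satisfies an explicit condition, which can fail. This settles a question of Flaim and Royo Abrego.
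\end{abstract}

\maketitle

\section{Introduction}
After normalization, Ricci flow deforms any smooth metric on a closed surface to one of constant curvature \cite{Ham,Chow}. It can also be started from singular metrics. D. Ramos \cite{Ramos}, adapting P. Topping's treatment \cite{Top1} of cusps at infinite distance, considered closed surfaces with finitely many cone points of angle at most $2\pi$ and bounded curvature elsewhere. He showed that such a surface is the limit as $t\to0$ of a smooth Ricci flow, and that only one of these flows has curvature bounded below. M. Simon \cite{Sim} and T. Richard \cite{Ric} proved the corresponding results for Alexandrov surfaces with curvature bounded below, with the following notion of initial data.

\begin{defn}[Cf. \cite{Ric}]
A smooth Ricci flow $g(t)$, $t\in(0,T)$, on a closed surface $M$ has the metric space $X$ as metric initial condition if, as $t\to0$, its distances $d_t$ converge uniformly to a distance that makes $M$ isometric to $X$. The initial area of the flow is $\lim_{t\to0}\Area(M,g(t))$.
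\end{defn}

If one prescribes instead a conformal structure and an area measure, the theory is complete, by work of V. Guedj and A. Zeriahi \cite{GZ}, E. Di Nezza and C. Lu \cite{DNL}, Topping and H. Yin \cite{TY1,TY2}, and L. Peachey and Topping \cite{PT}. It does not say whether distances converge. Nor do the limiting distances determine the flow, even for the euclidean plane \cite[Theorem 1.5]{TY1}.

A natural class containing all cone surfaces is that of surfaces of bounded integral curvature, or Reshetnyak surfaces. A. Deruelle, Guedj, H. Guenancia and Zeriahi \cite[Theorem 5.10]{DGGZ}, and M. Flaim and A. Royo Abrego \cite[Theorem 1.1]{FRA}, proved that a closed Reshetnyak surface \emph{without cusps} is a metric initial condition. The latter authors proved uniqueness among flows of bounded total curvature $\int|K|\,dA$, and asked whether their existence theorem extends to surfaces with cusps.

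We remove both hypotheses. Every closed Reshetnyak surface $X$ is a metric initial condition, and every initial area larger than $\Area(X)$ occurs (Theorem \ref{tma1}). The initial area is never smaller than $\Area(X)$, and equality forces the flow to be the one that starts from the area measure of $X$, with no assumption on curvature (Theorem \ref{tma3}). This canonical flow converges to $X$ exactly when each cusp is \emph{tame} (Theorem \ref{tma2}). There is a sphere with one cusp whose canonical flow has unbounded diameter as $t\to0$. So the answer to the question of \cite{FRA} is yes if only distances are required to converge, and no if the total curvature must also stay bounded. We do not know whether the existence theorem extends to all length surfaces of finite Hausdorff area.

The obstruction is geometric. A cusp may contain a string of beads joined by necks which are short, but conformally very long. The flow at once turns each neck into a long hyperbolic one. We avoid this by widening the cusp, while keeping the original metric on a thin dense network of roads so that no distance changes. Networks of shortcuts appear, for another purpose, in \cite{Top2}. The convergence theorems for curvature measures do not apply at cusps, so we identify the limit of $d_t$ with the intrinsic distance of a Dirichlet form, in the sense of \cite{BM}. For this we use that the heat equation along a Ricci flow preserves Lipschitz bounds, as in \cite{MT}. Our use of potentials comes from \cite{GZ,DNL,TY2}.

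Section \ref{scusps} describes the singularities, and section \ref{sflow} recalls the flow from a measure and states the three theorems. Cusps are widened in section \ref{swiden}. Sections \ref{supper} and \ref{slower} bound distances from above and from below. Existence is proved in section \ref{sexist} and uniqueness in section \ref{sunique}.

\section{Cone points and cusps}\label{scusps}
All surfaces are connected. We write $C$ and $c$ for positive constants which may change from line to line, and $B_r(x)$ for coordinate discs.

\begin{defn}
Let $(N,h)$ be a closed smooth riemannian surface, and let $v\in L^1(N)$ be such that $\omega=K_h\,dA_h-\Delta_hv$ is a finite signed measure. Let $d$ be the infimum of the lengths of rectifiable curves for the metric $g_0=e^{2v}h$. If $d$ is a finite distance inducing the topology of $N$, we call $X=(N,d)$ a closed Reshetnyak surface, with curvature measure $\omega$ and area measure $\A=e^{2v}dA_h$.
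\end{defn}

These are the closed Alexandrov surfaces of bounded integral curvature; see \cite{Res} and \cite[Section 2]{FRA}. The cone angle $2\pi-\omega(\{p\})$ at a point $p$ is nonnegative, and $p$ is a \emph{cusp} if the angle is zero. There are finitely many cusps. In a conformal coordinate, $g_0=\lambda^2|dz|^2$ with
$$\log\lambda=H+P^\omega,\qquad P^\sigma(z)=\frac1{2\pi}\int\log\frac1{|z-\zeta|}\,d\sigma(\zeta),$$
where $H$ is harmonic. This defines $\lambda\in(0,\infty)$ outside the polar set $E=\{P^{|\omega|}=\infty\}$, which has Hausdorff dimension zero.

At a cusp we take a coordinate $z=e^{-s+i\theta}$ centered there and defined near the closed unit disc, and we write
$$g_0=e^{2V}(ds^2+d\theta^2),\qquad a(s)=\exp\Big(\frac1{2\pi}\int_0^{2\pi}V(s,\theta)\,d\theta\Big).$$
The next lemma uses only classical potential estimates; compare \cite{Res,BrM}.

\begin{lema}\label{llocal}
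\begin{enumerate}
\item Near a point which is not a cusp, $\lambda\in L^q$ for some $q>2$.
\item Let $y\notin E$. As $r\to0$, we have $\lambda(y+r\,\cdot)\to\lambda(y)$ in $L^4_{loc}$, and $r^{-1}d(y+rx,y+rx')\to\lambda(y)|x-x'|$ locally uniformly.
\item At a cusp, as $s\to\infty$, we have $a'/a\to0$ and $e^{V(s+\cdot,\cdot)}/a(s)\to1$ in $L^4_{loc}(\mathbb R\times S^1)$. Moreover $\int^\infty a\,ds<\infty$.
\end{enumerate}
In particular $\Area(X)=\A(N)$ is finite.
\end{lema}

\begin{proof}
Let $\sigma$ be a signed measure on $B_R$ of total variation $\eps$, and put $\Pi(x)=\frac1{2\pi}\int\log\frac{2R}{|x-\zeta|}\,d|\sigma|(\zeta)$. On $B_R$ we have $\Pi\ge0$ and $|P^\sigma|\le\Pi+C_R\eps$, and by Jensen's inequality
$$e^{q\Pi(x)}\le\frac1\eps\int\Big(\frac{2R}{|x-\zeta|}\Big)^{q\eps/2\pi}d|\sigma|(\zeta).$$
Taking for $\sigma$ the positive part of $\omega$ in a small disc, so that $\eps<2\pi$, gives (1). The same inequality shows that, as $\eps\to0$, $e^{P^\sigma}\to1$ in $L^4(B_R)$, and uniformly in $L^1$ of the segments of $B_R$. For a unit vector $e$, replacing $|x-\zeta|$ by $|(x-\zeta)\cdot e|$ bounds $\Pi(x)$ by a function of $x\cdot e$ whose integral over $(-R,R)$ is at most $C_R\eps$. Projecting onto the direction of $x-x'$ and using $e^{-\Pi}\ge1-\Pi$, we get
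\begin{equation}\label{eproj}
\int_\gamma e^{P^\sigma}\ge|x-x'|-C_R\eps\quad\text{for every curve $\gamma\subset B_R$ from $x$ to $x'$.}
\end{equation}

Now let $f=H+P^{\omega'}$, where $\omega'$ has no atom at $0$. The mean of $f$ on $|z|=r$ is
$$\bar f(r)=H(0)-\frac1{2\pi}\int\log\max(r,|\zeta|)\,d\omega'(\zeta).$$
Fix $R\ge2$ and let $\sigma_r$ be the dilation by $1/r$ of the restriction of $\omega'$ to $B_{Rr}$. Its total variation tends to zero with $r$. Dominated convergence on the complement of $B_{Rr}$ gives
$$f(rx)=\bar f(r)+P^{\sigma_r}(x)+o(1)\quad\text{uniformly for }|x|\le R/2 .$$
For (2), take $y=0$ and $f=\log\lambda$. Then $\bar f(r)\to f(0)$, and the first paragraph applies, with $R$ arbitrarily large. For (3), take $f=V=\log\lambda+\log|z|$ and $\omega'=\omega-2\pi\delta_0$. We obtain the $L^4$ convergence, and $a'/a=\omega'(B_{e^{-s}})/2\pi\to0$. By \eqref{eproj}, for large $s$ every curve crossing the annulus $[s,s+1]\times S^1$ has length at least $a(s)/2$. As the cusp is at finite distance, $a$ is integrable.
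\end{proof}

Let $\mu$ be a finite measure on a closed surface with a conformal structure. We call $F$ \emph{$\mu$-admissible} if it is continuous, lies in $W^{1,2}$, and satisfies the conformally invariant inequality $|\nabla F|^2dA\le\mu$. We put
$$d_\mu(x,y)=\sup\{F(x)-F(y):F\text{ is $\mu$-admissible}\}.$$
This depends only on the absolutely continuous part of $\mu$.

\begin{lema}\label{ladm}
\begin{enumerate}
\item Every $1$-Lipschitz function on $X$ is $\A$-admissible.
\item Let $U\subset N$ be open and contain no cusp. If $F\in C^0\cap W^{1,2}_{loc}(U)$ and $|\nabla F|_{g_0}\le1$ a.e., then the oscillation of $F$ on a rectifiable curve in $U$ is at most the $g_0$-length of the curve.
\item If $\gamma:[0,L]\to X$ is $1$-Lipschitz, then $\dist_h(\gamma(0),\gamma(L))\le\int_{\{\gamma\notin E\}}e^{-v\circ\gamma}$.
\end{enumerate}
In particular $d_\A=d$.
\end{lema}

\begin{proof}
Part (1) follows by restricting to lines, since $\lambda\in L^2$. For the other parts we use an elementary fact. Let $\phi$ be a continuous function on an interval, let $\phi(Z)$ be a null set, and let the pointwise Lipschitz constant of $\phi$ be at most $\rho<\infty$ outside $Z$. Then the oscillation of $\phi$ is at most $\int_{Z^c}\rho$.

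In (2), $F$ is locally H\"older by Lemma \ref{llocal}(1), so $F(E\cap U)$ is null. At $y\in U\setminus E$, Lemma \ref{llocal}(2) and Morrey's embedding show that the functions $(F(y+r\,\cdot)-F(y))/r$ subconverge locally uniformly to $\lambda(y)$-Lipschitz functions. Hence the pointwise Lipschitz constant of $F$ at $y$ is at most $\lambda(y)$, and the fact applies to $F\circ\gamma$. In (3) it applies to $\dist_h(\gamma(0),\gamma(\cdot))$ with $Z=\gamma^{-1}(E)$, again by Lemma \ref{llocal}(2).

Finally, $d$ can be computed with simple arcs. These meet each cusp at most once, so (2) and continuity give $d_\A\le d$. The reverse inequality is (1).
\end{proof}

At a cusp, write $\A(I)$ for the area of the part of the unit disc where $s\in I$. For small $t>0$ put
$$R_t(s)=\min\{R\ge1:R\cdot\A([s-R,s+R])\ge t\},$$
and define $s_t$ by $\A([s_t,\infty))=t$. The function $R_t$ is $1$-Lipschitz. For any fixed $S\ge0$,
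\begin{equation}\label{eR}
R_t(s)\le s-S\quad\text{if }s\ge S+1\text{ and }t\le\A([S,S+1]).
\end{equation}

\begin{defn}
The cusp is tame if
$$\Theta(t):=\sqrt t\int_0^{s_t}\frac{ds}{R_t(s)}\longrightarrow0\quad\text{as }t\to0.$$
\end{defn}

A change of coordinate changes the function $s$ by a bounded amount. By \eqref{eR} it changes $R_t(s)$ by a bounded factor for large $s$, and it changes $s_t$ by a bounded amount. So tameness does not depend on the coordinate.

\begin{lema}\label{lex}
\begin{enumerate}
\item A cusp $p$ is tame if $a_*(s)=\sup_{[s,\infty)}a$ is integrable. This holds if $\omega-2\pi\delta_p$ has a sign near $p$.
\item There is a rotationally symmetric Reshetnyak sphere with one cusp, at which $\Theta$ is unbounded as $t\to0$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) For large $s$, $\A([s,s+1])$ is comparable to $a(s)^2$. So if $R_t(s)\le s/2$, then $\sqrt t/R_t(s)\le\min(\sqrt t,Ca_*(s/2))$, whose integral tends to zero. Also $\A([s,\infty))\le Ca_*(s)\le C/s$, so $s_t\le C/t$, and the remaining values of $s$ contribute $O(\sqrt t\log\frac1t)$. If $\omega-2\pi\delta_p$ has a sign, then $a$ is eventually monotone, and therefore eventually equal to $a_*$.

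(2) Let $\sigma_k=\exp(k8^k)$ for $k\ge1$. Define $V=\log a(s)$ by $a(\sigma_k)=8^{-k}$, with $V$ having slope $-2^{-k}$ on a first part of $[\sigma_k,\sigma_{k+1}]$ and slope $2^{-k}$ on the rest. The slope has finite variation and tends to zero, and $\int a\le\sum2\cdot4^{-k}$. Closing the other end with a disc gives a Reshetnyak sphere with one cusp. For $t=64^{-k}$ we have $s_t\ge\sigma_k$, so \eqref{eR} gives $\Theta(t)\ge\sqrt t\log\sigma_k=k$ for large $k$.
\end{proof}

\section{Ricci flow on Reshetnyak surfaces}\label{sflow}
The flow $\partial_tg=-2Kg$ preserves the conformal structure, and for $g=u|dz|^2$ it reads $\partial_tu=\Delta\log u$. Its \emph{initial measure} is the weak limit of its area measures as $t\to0$. We use the following known results, in which $M$ is a closed surface.
\begin{itemize}
\item[(F1)] Every Ricci flow on $M\times(0,T)$ has an initial measure, which is finite and has no atoms \cite{PT}.
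\item[(F2)] Given a conformal structure and a finite nonzero measure $\mu$ without atoms, there is a unique conformal Ricci flow with initial measure $\mu$. Its area is $\mu(M)-4\pi\chi(M)t$, and it exists as long as this is positive \cite[Theorem 1.1]{TY2}. If smooth positive measures converge weakly to $\mu$, their flows converge smoothly at positive times to this one (combine uniqueness with \cite[Lemma 4.2]{TY1}).
\item[(F3)] On any surface with a conformal structure, a complete conformal flow with initial measure $\mu$ lies above every conformal flow, complete or not, with initial measure at most $\mu$ \cite[Theorem 1.2]{TY2}.
\item[(F4)] On $M$ we have $K\ge-\frac1{2t}$, so $g(t)/t$ is nonincreasing \cite{Chen}.
\item[(F5)] If $\mu(\overline{B_{2r}})\le t$, then $u(t)\le Ct/r^2$ on $B_r$, with $C$ universal (apply \cite[Theorem 2.1]{TY1} from a small positive time).
\end{itemize}

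The \emph{canonical flow} $g_X(t)$ is the flow on $N$, conformal to $h$, with initial measure $\A$. In the following three theorems $X=(N,d)$ is any closed Reshetnyak surface.

\begin{tma}\label{tma1}
For every $A>\Area(X)$ there are infinitely many pairwise nonisometric Ricci flows with metric initial condition $X$ and initial area $A$.
\end{tma}

\begin{tma}\label{tma2}
The following are equivalent as $t\to0$:
\begin{enumerate}
\item the distances of $g_X(t)$ converge uniformly to $d$;
\item $(N,g_X(t))$ converges to $X$ in the Gromov--Hausdorff sense;
\item every cusp of $X$ is tame.
\end{enumerate}
For the sphere of Lemma \ref{lex}(2), the diameter of $g_X(t)$ is unbounded as $t\to0$.
\end{tma}

\begin{tma}\label{tma3}
Let $g(t)$ be a Ricci flow on a surface $M$ homeomorphic to $N$. Suppose that $(M,g(t_j))$ converges to $X$ in the Gromov--Hausdorff sense for some sequence $t_j\to0$. Then the initial area of $g(t)$ is at least $\Area(X)$. If equality holds, then $g(t)=f^*g_X(t)$ for a conformal diffeomorphism $f:M\to N$. If in addition $M=N$ and $d_{t_j}\to d$ uniformly, then $f$ is the identity.
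\end{tma}

Thus the flows with metric initial condition $X$ have initial areas filling $[\Area(X),\infty)$ if all cusps are tame, and $(\Area(X),\infty)$ otherwise. Uniqueness holds at the value $\Area(X)$ and at no other.

Areas converge when distances converge uniformly with bounded total curvature \cite[Theorem 9, p.~269]{AZ}. So Theorem \ref{tma3} contains the uniqueness theorems of \cite{Ric,FRA}, and a surface with a cusp that is not tame is not the metric initial condition of any flow of bounded total curvature. On the other hand, the proof in \cite[Section 3]{FRA} that the curvature measures of $g_X(t)$ and their total variations converge needs only the finiteness of the area. Hence \cite[Theorem 1.1]{FRA} extends to $X$ precisely when all cusps are tame.

\section{Widening cusps}\label{swiden}
We change the conformal structure near the cusps, in a way that spreads out the area but preserves the distance.

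\begin{lema}\label{lwiden}
For every $\eta>0$ there are a conformal structure on the topological surface $N$ and an absolutely continuous measure $\mu$, with density positive a.e., such that
\begin{enumerate}
\item $\mu(N)\le\Area(X)+\eta$,
\item $\mu(B_r(x))\le C\exp(-c\sqrt{\log(1/r)})$ for small $r$, locally uniformly in $x$, and
\item $d_\mu=d$.
\end{enumerate}
\end{lema}

\begin{proof}
We do the following at each cusp. Let $\ell(s)=\int_s^\infty a$, and take $S$ so large that $|a'/a|\le1$, and hence $a\le\ell$, on $[S,\infty)$. Introduce the coordinate $w=\ell(s)e^{i\theta}$ for $s\ge S$, extended by $w=\ell(S)e^Sz$ for $s\le S$. Put
$$g^\sharp=e^{2V}\Big(ds^2+\frac{\ell^2}{a^2}\,d\theta^2\Big)=\frac{e^{2V}}{a^2}|dw|^2\quad\text{on }\{s>S\},$$
and $g^\sharp=g_0$ outside these discs. Then $g^\sharp\ge g_0$. The euclidean area element of $w$ is $dA_w=a\ell\,ds\,d\theta$, and $a\ell$ varies by a bounded factor on unit intervals. So Lemma \ref{llocal}(3) gives
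$$\int_{\{s>S\}}\Big(\frac{e^{2V}}{a^2}\Big)^kdA_w\le C\int_S^\infty a\ell\,ds\le C\ell(S)^2,\qquad k=1,2.$$
Hence $\Area(g^\sharp)\le\Area(X)+\eta$ for large $S$. Using also Lemma \ref{llocal}(1), a coordinate disc of radius $\rho$ has $g^\sharp$-area at most $C\rho^\gamma$ for some $\gamma>0$, where near the cusps the coordinate is $w$.

Next we lay the roads. Choose a dense sequence of points $x_i$, and for all $i,j,n$ a simple rectifiable arc from $x_i$ to $x_j$ of $g_0$-length at most $d(x_i,x_j)+1/n$. The union of these arcs is a null set, and $\ell/a$ is locally bounded away from the cusps. So this union, with the cusps removed, lies in an open set $U$ without cusps such that
$$\int_{U\cap\{s>S\}}e^{\ell/a}\,dA_w<\infty .$$
Let $g'=g_0$ on $U$ and $g'=g^\sharp$ elsewhere, and let $\mu$ be the area measure of $g'$. As $g_0\le g'\le g^\sharp$, (1) holds.

The distortion of $g'$ with respect to $w$ is $\ell/a$ on $U\cap\{s>S\}$, and $1$ elsewhere. It is thus exponentially integrable. By David's theorem \cite{David}, the corresponding Beltrami equation is solved by a homeomorphism $\Phi\in W^{1,1}_{loc}$ of the plane. Such a map satisfies, locally,
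$$|\Phi(w)-\Phi(w')|\ge c\exp\big(-C\log^2|w-w'|\big)$$
for $|w-w'|$ small; see \cite{David,HK}. The map $\Phi$ is locally quasiconformal away from $0$, and holomorphic where $s<S$. Taking $\Phi(w)$ as the chart around the cusp defines a new conformal structure. In it, $g'$ is conformal and $\mu$ has a density which is positive a.e. The preimage under $\Phi$ of a disc of radius $r$ has diameter at most $C\exp(-c\sqrt{\log(1/r)})$, which gives (2).

The class $W^{1,2}_{loc}$ is invariant under quasiconformal maps, and points are removable for continuous functions of finite energy. So a continuous $F$ is $\mu$-admissible exactly when it lies in $W^{1,2}_{loc}$ away from the cusps and $|\nabla F|_{g'}\le1$ a.e. Since $g'\ge g_0$, Lemma \ref{ladm}(1) shows that $d(x,\cdot)$ is admissible, so $d_\mu\ge d$. Conversely, an admissible $F$ has $|\nabla F|_{g_0}\le1$ on $U$. Lemma \ref{ladm}(2), applied to the chosen arcs, gives $|F(x_i)-F(x_j)|\le d(x_i,x_j)$, and (3) follows by continuity.
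\end{proof}

\section{Upper barriers}\label{supper}
In this section $g(t)$ is a Ricci flow on a closed surface, with initial measure $\mu$. Our barriers are expanding hyperbolic metrics. For discs, the first lemma is essentially \cite[Lemma 3.2]{TY1}.

\begin{lema}\label{larea}
Let $\Omega$ be a round disc or annulus whose closure lies in a chart, and let $g_\Omega$ be its complete hyperbolic metric. For every Borel set $\Omega'\subset\Omega$,
$$\Area(\Omega',g(t))\le\mu(\overline\Omega)+2t\Area(\Omega',g_\Omega).$$
\end{lema}

\begin{proof}
The conformal factor $\hat u$ of the Ricci flow $2tg_\Omega$ blows up at $\partial\Omega$. So $(u-\hat u)_+$ has compact support for $t>0$, and Kato's inequality shows that its integral is nonincreasing. As $t\to0$, the upper limit of this integral is at most $\mu(\overline\Omega)$.
\end{proof}

In a chart, put $W(x,\delta)=\int_0^\delta\mu(B_r(x))^{1/2}\,\frac{dr}r$.

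\begin{lema}\label{lwolff}
If $|x-y|\le\delta$ and the chart contains $B_{9\delta}(x)$, then
$$d_t(x,y)\le C\big(\sqrt t+W(x,8\delta)+W(y,8\delta)\big),$$
where $C$ is universal.
\end{lema}

\begin{proof}
The function $d_t(x,\cdot)$ has euclidean gradient at most $\sqrt u$. By the usual Riesz potential estimate,
$$d_t(x,y)\le C(I(x)+I(y)),\qquad I(x)=\int_{B_{2\delta}(x)}\frac{\sqrt{u(z,t)}}{|z-x|}\,dA(z).$$
Let $r_k=2^{1-k}\delta$ and $m_k=\mu(\overline{B_{2r_k}(x)})$ for $k\ge0$, and let $n$ be the first index with $m_n\le t$. By (F5), the disc $B_{r_n}(x)$ contributes at most $C\sqrt t$ to $I(x)$. For $k<n$, Lemma \ref{larea} and Cauchy--Schwarz show that $B_{r_k}(x)\setminus B_{r_{k+1}}(x)$ contributes at most $C(m_k+t)^{1/2}\le Cm_k^{1/2}$. The sum of these terms is at most $CW(x,8\delta)$.
\end{proof}

\begin{lema}\label{lcuspup}
Let $p$ be a cusp of $X$. For all large $S$ and small $t$, the $g_X(t)$-diameter of the disc $\{|z|\le e^{-S}\}$ is at most
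$$C\Big(\Theta(t)+\sqrt t+\int_S^\infty a\,ds\Big),$$
with $C$ independent of $S$ and $t$.
\end{lema}

\begin{proof}
By Lemma \ref{llocal}(3), in the coordinates $(s,\theta)$ a disc of radius $r\le1$ centered at height $s\ge S$ has $\A$-measure at most $Ca(s)^2r$. So, by Lemma \ref{lwolff}, the circle at height $s$ has diameter at most $C(\sqrt t+a(s))$. Note that $a(s)\le C\int_s^{s+1/2}a$. By (F5), the tip $\{s\ge s_t+1\}\cup\{p\}$ has diameter at most $C\sqrt t$. It remains to find a short radial segment from height $S$ to the tip.

Put $\sigma_0=S$, $R_j=R_t(\sigma_j)$ and $\sigma_{j+1}=\sigma_j+R_j/2$. By \eqref{eR}, the annulus $\Omega_j=\{|s-\sigma_j|<R_j\}$ lies in the chart. Its hyperbolic metric is
$$\Big(\frac\pi{2R_j}\Big)^2\sec^2\Big(\frac{\pi(s-\sigma_j)}{2R_j}\Big)(ds^2+d\theta^2).$$
By Lemma \ref{larea}, the annulus $\{\sigma_j\le s\le\sigma_{j+1}\}$ has area at most $\A(\Omega_j)+Ct/R_j$ at time $t$. If $R_j>1$ then $\A(\Omega_j)=t/R_j$, and if $R_j=1$ then $\A(\Omega_j)\le Ca(\sigma_j)^2$. In both cases, Cauchy--Schwarz bounds the mean length of the radial segments crossing this annulus by
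$$C\Big(\sqrt t+\int_{\sigma_j}^{\sigma_{j+1}}a\,ds\Big).$$
Since $R_t$ is $1$-Lipschitz, $\int_{\sigma_j}^{\sigma_{j+1}}ds/R_t\ge\frac13$. The tip is therefore reached in at most $C(1+\Theta(t)/\sqrt t)$ steps, and we sum over them.
\end{proof}

\section{Lower barriers}\label{slower}
We first show that the flow creates no shortcuts.

\begin{lema}\label{lheat}
Let $g(t)$ be a Ricci flow on a closed surface $M$, with initial measure $\mu$. If the absolutely continuous part of $\mu$ has density $u_0>0$ a.e., then $\liminf_{t\to0}d_t(x,y)\ge d_\mu(x,y)$ for all $x,y$.
\end{lema}

\begin{proof}
We compute with a conformal background metric of constant curvature $\kappa$, whose heat semigroup we denote by $P_\eps$. Let $F$ be admissible, and put $F_\eps=e^{\kappa\eps}P_\eps F$. Then $|\nabla F_\eps|^2\le P_\eps|\nabla F|^2\le P_\eps\mu$. Let $u_\eps(t)$ be the conformal factor of the smooth flow starting from $P_\eps\mu$, and solve the heat equation along it:
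$$u_\eps\,\partial_t\xi_\eps=\Delta\xi_\eps,\qquad\xi_\eps(0)=F_\eps .$$
Bochner's formula along a Ricci flow makes the squared gradient of $\xi_\eps$ a subsolution. So $\xi_\eps(t)$ is $1$-Lipschitz for the metric at time $t$. By (F2), it suffices to prove that
\begin{equation}\label{eheat}
\lim_{t\to0}\limsup_{\eps\to0}\|\xi_\eps(t)-F\|_\infty=0 .
\end{equation}

Fix $\eta>0$, a smooth $\psi$ with $|\psi-F|<\eta$, and $B>\sup|\Delta\psi|$. Let $b_0=\min(u_0,1/L)$, with mean $\bar b$. As $L\to\infty$, we have $Lb_0\to1$ in $L^2$. Let $\varphi_\eps$ be the solution of $\Delta\varphi_\eps=P_\eps b_0-\bar b$ with mean zero. By elliptic estimates we can fix $L$ so that $L\bar b\ge\frac34$ and $BL|\varphi_\eps|\le\eta$ for all $\eps$.

Let $b_\eps(t)$ be the flow starting from $P_\eps b_0$, so that $\partial_tb_\eps=\Delta\log b_\eps-2\kappa$ and $b_\eps\le u_\eps$. There are $t_0,c_1,C_1>0$, independent of small $\eps$, such that
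$$c_1t\le b_\eps(t)\le C_1\quad\text{and}\quad L(\bar b-2\kappa t)\ge\tfrac12\qquad\text{for }t\le t_0 .$$
Here the upper bound is the maximum principle, and the lower bound follows from (F2) at time $t_0$ and (F4). Define
$$\chi_\eps(t)=\varphi_\eps+\int_0^t\Big(1+\log\frac{b_\eps(\tau)}{c_1\tau}\Big)d\tau .$$
Then $\partial_t\chi_\eps\ge1$ and $\Delta\chi_\eps=b_\eps-\bar b+2\kappa t$, whence
$$u_\eps\,\partial_t\chi_\eps-\Delta\chi_\eps\ge u_\eps-b_\eps+\frac1{2L}\ge\frac1{2L}.$$
So $\psi+(3\eta+2BL\chi_\eps)$ is a supersolution and $\psi-(3\eta+2BL\chi_\eps)$ a subsolution. For small $\eps$ they enclose $F_\eps$ at $t=0$. It follows that
$$|\xi_\eps(t)-\psi|\le5\eta+2BL\int_0^t\Big(1+\log\frac{C_1}{c_1\tau}\Big)d\tau ,$$
which proves \eqref{eheat}.
\end{proof}

We now show that Lemma \ref{lcuspup} is sharp. We choose the coordinate $z$ at the cusp $p$ so that it identifies the universal cover of $N$ with a domain $\tilde N$ of the Riemann sphere.

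\begin{lema}\label{lcusplow}
There are constants $S_1,\Lambda,c$ such that, for small $t$,
$$g_X\Big(\frac t{2\Lambda}\Big)\ge\frac{ct}{R_t(s)^2}\,(ds^2+d\theta^2)\qquad\text{on }\{S_1\le s\le s_t\}.$$
Consequently, for $S\ge S_1$, the distance from $p$ to $\{s=S\}$ at time $t/2\Lambda$ is at least $c(\Theta(t)-S\sqrt t)$.
\end{lema}

\begin{proof}
View the Riemann sphere as the cylinder $\mathbb R\times S^1$ with two poles. Fix a large $S_0$ and put $S_1=S_0+1$. Let $\mu'=\min(e^{2V},t)\,ds\,d\theta$ on $\{s>S_0\}$ and $\mu'=0$ elsewhere, and let $\bar\mu$ be the rotational average of $\mu'$. By Lemma \ref{llocal}(3), there is $\eps\in(0,1)$, independent of $t$, such that
$$\bar\mu(I)\ge2\eps\min(\A(I),t)$$
for all unit intervals $I\subset[S_0,\infty)$. After halving $\eps$, this holds for longer intervals as well. Let $t\le\A([S_0,S_1])$, fix $\sigma\in[S_1,s_t]$, and put $R=R_t(\sigma)$. Using \eqref{eR},
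\begin{equation}\label{emass}
\bar\mu([\sigma-R,\sigma+R])\ge\frac{2\eps t}R,\qquad\bar\mu((-\infty,\sigma])\ge2\eps t,\qquad\bar\mu([\sigma,\infty))\ge2\eps t .
\end{equation}
Choose $J=[\alpha,\beta]$ so that $\bar\mu((-\infty,\alpha])=\bar\mu([\beta,\infty))=\eps t$. Put $\delta=\eps/100$, so that an interval of length $\delta$ has $\bar\mu$-measure at most $\eps t/10$. Let $u'(\tau)$ and $\bar u(\tau)$ be the conformal factors, on the cylinder, of the flows on the sphere with initial measures $\mu'$ and $\bar\mu$. By uniqueness $\bar u$ does not depend on $\theta$. We take $\tau\le t_1=t/\Lambda$, where $\Lambda$ is large in terms of $\eps$. We prove (a) a gradient bound for $\bar u$, (b) a lower bound for $\bar u$, and (c) a comparison of $u'$ with $\bar u$.

(a) The total area decreases at rate $8\pi$. Applying Lemma \ref{larea} to the disc $\{s<\beta+\delta\}$, we see that at time $\tau$ the cap $\{s>\beta\}$ has area at least $\frac9{10}\eps t-C_\delta\tau\ge\eps t/2$. The same holds for $\{s<\alpha\}$. These caps are geodesic balls about the poles, while by (F4) a ball of radius $\sqrt\tau$ has area at most $C\tau$. So, for large $\Lambda$, both poles are at distance at least $\sqrt\tau$ from $J\times S^1$. The laplacians of the distances to the two poles are $\pm\partial_s(\bar u^{-1/2})$. By laplacian comparison,
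\begin{equation}\label{egrad}
|\partial_s(\bar u^{-1/2})|\le C\tau^{-1/2}\quad\text{on }J .
\end{equation}

(b) Let $\chi(s)$ be Lipschitz and supported in $J$. By \eqref{egrad},
$$\Big|\frac d{d\tau}\int\chi^2\bar u\Big|=2\Big|\int\chi\chi'\,\partial_s\log\bar u\Big|\le C\tau^{-1/2}\|\chi'\|_2\Big(\int\chi^2\bar u\Big)^{1/2},$$
and so
$$\Big(\int\chi^2\bar u(t_1)\Big)^{1/2}\ge\Big(\int\chi^2d\bar\mu\Big)^{1/2}-C\sqrt{t_1}\,\|\chi'\|_2 .$$
We choose $0\le\chi\le1$ supported in $J\cap I$, where $I=[\sigma-2R,\sigma+2R]$. If $I\subset J$, take $\chi=1$ on $[\sigma-R,\sigma+R]$ with $\|\chi'\|_2^2\le C/R$; then $\int\chi^2d\bar\mu\ge2\eps t/R$. Otherwise $I$ contains $[\alpha,\sigma]$ or $[\sigma,\beta]$, which has measure at least $\eps t$ by \eqref{emass}. Take $\chi$ supported in that interval and equal to $1$ except within $\delta$ of its ends; then $\|\chi'\|_2^2\le C/\delta$ and $\int\chi^2d\bar\mu\ge\eps t/2$. In both cases, for large $\Lambda$, we get $\int\chi^2\bar u(t_1)\ge ct/R$. Hence $\bar u(t_1)\ge ct/R^2$ at some point of $J\cap I$. We now fix $\Lambda$. By \eqref{egrad},
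$$\bar u(\sigma,t_1)\ge ct/R^2 .$$

(c) The kernel $G=\frac1{2\pi}\log|1-e^{-|s|+i\theta}|$ is integrable on the cylinder, and $\Delta G$ is the Dirac mass minus its rotational average. So $\psi=G*\mu'$ satisfies $|\psi|\le Ct$ and $\Delta\psi=\mu'-\bar\mu$. Since $\psi$ is bounded, this equation holds across the poles. Suppose first that the two initial measures are smooth and positive. Then $\Psi=\psi+\int_0^\tau\log(u'/\bar u)$ satisfies
$$\Delta\Psi=u'-\bar u,\qquad\partial_\tau\Psi=\log(1+\Delta\Psi/\bar u),$$
so $|\Psi|\le\sup|\psi|$ by the maximum principle. Hence
$$\int_{t_1/2}^{t_1}\log\frac{u'}{\bar u}\,d\tau\ge-Ct .$$
In general we smooth $\psi$, $\mu'$ and $\bar\mu$ by the heat semigroup of the round sphere, and obtain the same inequality by (F2). For $\tau\in[t_1/2,t_1]$, (F4) gives $u'(\tau)\le2u'(t_1/2)$ and $\bar u(\tau)\ge\bar u(t_1)/2$. Therefore $u'(t_1/2)\ge c\,\bar u(t_1)$.

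Finally, $g_X$ lifts to a complete flow on $\tilde N$ with initial measure at least $\mu'$. By (F3) it lies above the flow $u'$, and the lemma follows from (b) and (c).
\end{proof}

\section{Proof of the existence theorems}\label{sexist}
We say that the distances of a flow are \emph{equicontinuous at time zero} if, for every $x$, $d_t(x,y)\to0$ as $(y,t)\to(x,0)$. By the argument of Arzel\`a and Ascoli, every sequence $t_j\to0$ then has a subsequence along which $d_{t_j}$ converges uniformly.

\begin{lema}\label{llimit}
Let $g(t)$ be a Ricci flow on a closed surface, with initial measure $\mu$.
\begin{enumerate}
\item If $t_j\to0$ and $d_{t_j}\to d_*$ uniformly, then every function which is $1$-Lipschitz for $d_*$ is $\mu$-admissible.
\item If the absolutely continuous part of $\mu$ has density positive a.e., and the distances are equicontinuous at time zero, then $d_t\to d_\mu$ uniformly.
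\end{enumerate}
\end{lema}

\begin{proof}
Let $F$ be $1$-Lipschitz for $d_*$. The functions $F_j=\min_x(F(x)+d_{t_j}(x,\cdot))$ converge uniformly to $F$, and $|\nabla F_j|^2dA$ is at most the area measure of $g(t_j)$. Weak lower semicontinuity of $\int\chi|\nabla F_j|^2dA$, for continuous $\chi\ge0$, gives (1). In (2), any subsequential limit satisfies $d_*\le d_\mu$ by (1), and $d_*\ge d_\mu$ by Lemma \ref{lheat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tma1}]
Take the conformal structure and the measure $\mu$ of Lemma \ref{lwiden}, with $\eta<A-\Area(X)$. Let $\nu_k$ be a multiple of arclength on $k$ disjoint smooth circles, with total mass $A-\mu(N)$. Consider the flow with initial measure $\mu+\nu_k$. By Lemma \ref{lwiden}(2), and since $\nu_k(B_r)\le Cr$, we have $W(x,\delta)\to0$ locally uniformly as $\delta\to0$. So the distances are equicontinuous at time zero, by Lemma \ref{lwolff}. By Lemma \ref{llimit} they converge uniformly to $d_{\mu+\nu_k}=d_\mu=d$.

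An isometry between two flows preserves the initial measures. The support of the singular part of $\mu+\nu_k$ has $k$ components, so the flows for different $k$ are not isometric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tma2}]
Assume (3). The distances are equicontinuous at time zero: at the cusps by Lemma \ref{lcuspup}, and elsewhere by Lemmas \ref{llocal}(1) and \ref{lwolff}. By Lemmas \ref{llimit} and \ref{ladm} they converge uniformly to $d_\A=d$, which is (1). Clearly (1) implies (2).

Assume (2). Step \ref{sequi} of the next section, applied to every sequence $t_j\to0$, shows that the distances are equicontinuous at time zero. Letting $t\to0$ and then $S\to\infty$ in Lemma \ref{lcusplow} gives $\Theta(t)\to0$, which is (3). The assertion about the diameter also follows from Lemma \ref{lcusplow}.
\end{proof}

\section{Uniqueness}\label{sunique}
Without curvature bounds, we recover the conformal structure from the equality case of an area inequality. The inequality rests on Besicovitch's argument; for semicontinuity of volume in riemannian limits, see \cite{Iv}.

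\begin{proof}[Proof of Theorem \ref{tma3}]
Let $\mu$ be the initial measure of $g(t)$, given by (F1), and write $d_j=d_{t_j}$. There are four steps.

\begin{step}\label{sequi}
If $y_j\to x$ in $M$, then $d_j(x,y_j)\to0$. The same holds along any subsequence.
\end{step}
Since $X$ is a closed surface, for every $\eps>0$ there is $\delta>0$ such that, for any $q\in X$, two points at distance at least $\eps/4$ from $q$ can be joined by a path staying at distance $3\delta$ from $q$. Approximate such paths by chains of short $g(t_j)$-geodesics. We find that, for large $j$, a set of $d_j$-diameter less than $\delta$ cannot separate two points whose $d_j$-distance from it is at least $\eps/3$.

Suppose that $d_j(x,y_j)\ge3\eps$ along a subsequence. The areas are bounded, so the Courant--Lebesgue lemma gives coordinate discs $D_j\ni y_j$, centered at $x$ and shrinking to it, with boundaries of $g(t_j)$-length tending to zero. Their $g(t_j)$-areas also tend to zero, because $\mu$ has no atoms. For large $j$, one of the points $x,y_j$, call it $x_j$, is at distance more than $\eps$ from $\partial D_j$.

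By the coarea inequality, the function $d_j(\cdot,\partial D_j)$ has a level set in $D_j$, at a height in $(\eps/3,2\eps/3)$, whose length tends to zero. This compact planar set separates $x_j$ from $\partial D_j$, so one of its components does. That component has diameter tending to zero, which contradicts the first paragraph.

\begin{step}
There is a map $f:M\to N$, a uniform limit of homeomorphisms $f_k$, such that $F\circ f$ is $\mu$-admissible for every $1$-Lipschitz function $F$ on $X$.
\end{step}
By Step \ref{sequi}, a subsequence of $d_j$ converges uniformly to a continuous pseudodistance $d_*$, and the quotient of $M$ by $d_*$ is isometric to $X$. So $d_*(x,y)=d(f(x),f(y))$ for a continuous surjection $f$. If $M=N$ and $d_*=d$, we take the identity. When $f(x)=f(y)$, the minimizing $g(t_j)$-geodesics from $x$ to $y$ subconverge in the Hausdorff sense to a continuum in the same fibre. Thus $f$ has connected fibres. By Youngs' theorem \cite{You}, a continuous surjection with connected fibres between homeomorphic closed surfaces is a uniform limit of homeomorphisms. Admissibility is Lemma \ref{llimit}(1).

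\begin{step}
We have $f_*\mu\ge\A$. In particular $\mu(M)\ge\Area(X)$.
\end{step}
Let $y\notin E$, and let $Q$ be the closed coordinate square of side $r$ centered at $y$, with lower left corner $z_0$. Let $\Psi:N\to\mathbb R^2$ consist of the $d$-distances to the left side and to the bottom side of $Q$. By Lemma \ref{llocal}(2),
$$\Psi(z)=\lambda(y)(z-z_0)+o(r)\quad\text{on }Q .$$
The components of $G=\Psi\circ f$ are admissible, so its jacobian satisfies $|J_G|\,dA\le\mu$. Let $G_k$ be smooth maps converging to $G$ uniformly and in $W^{1,2}$. Then $G_k\circ f_k^{-1}\to\Psi$ uniformly. By Brouwer degree, for large $k$ the set $G_k(f_k^{-1}(Q))$ contains a square of side $\lambda(y)r-o(r)$. If $Q'$ is any larger concentric square, then $f_k^{-1}(Q)\subset f^{-1}(Q')$ for large $k$. The area formula gives
$$(\lambda(y)r-o(r))^2\le\lim_k\int_{f^{-1}(Q')}|J_{G_k}|\,dA\le f_*\mu(Q').$$
We shrink $Q'$ to $Q$, and the step follows by differentiation of measures.

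\begin{step}
If $\mu(M)=\Area(X)$, then $f$ is a conformal diffeomorphism and $g(t)=f^*g_X(t)$.
\end{step}
Now $f_*\mu=\A$. Fix a smooth conformal metric on $M$, and let $u_0\,dA$ be the absolutely continuous part of $\mu$. Put $\rho=\sqrt{u_0}\,e^{-v\circ f}$ outside $f^{-1}(E)$, and $\rho=0$ on $f^{-1}(E)$. Then
$$\int_M\rho^2dA\le\int_Ne^{-2v}d\A=\Area(N,h).$$
Apply Step 2 to the distances from a countable dense subset of $X$. It follows that, on almost every coordinate line in a given direction, $f$ is absolutely continuous as a map into $X$, with speed at most $\sqrt{u_0}$. After reparametrizing, Lemma \ref{ladm}(3) shows that it is absolutely continuous as a map into $(N,h)$, with speed at most $\rho$. Using a countable dense set of directions, we conclude that $f:M\to(N,h)$ lies in $W^{1,2}$, and that the operator norm of its differential satisfies $\|df\|\le\rho$ a.e.

Suppose that $N$ is oriented, and orient $M$ so that $f$ has degree one. Then
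$$\Area(N,h)=\int_MJ_f\,dA\le\int_M\|df\|^2dA\le\Area(N,h).$$
So $J_f=\|df\|^2$ a.e., which is the Cauchy--Riemann equation. By Weyl's lemma $f$ is holomorphic, and having degree one it is biholomorphic. If $N$ is not orientable, we apply this argument to the lift of $f$ to the orientation covers, which exists because $f$ is homotopic to a homeomorphism.

The flows $g(t)$ and $f^*g_X(t)$ thus have the same conformal structure and the same initial measure. By (F2) they coincide.
\end{proof}

\end{document}
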